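# Cycle and Path Facets of Lifted Multicut Polytopes from One Spanning Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horňáková, Lange and Andres have shown that lifted multicut polytopes are full-dimensional, and that a cycle or path inequality defines a facet iff its cycle has no chord in the augmented graph. We obtain both results from one explicit basis: fix a spanning tree and, for each edge of the augmented graph, cut the first and the last edge of the tree path between its nodes. The proof needs no induction and no separate constructions for different types of edges. It also shows that each chord lowers the dimension of the face by exactly one.

## 1 Introduction

The subject of this article is the polytope spanned by the decompositions of a connected graph $G=(V,E)$, that is, by the partitions of $V$ into connected sets. Given a supergraph $G'=(V,E')$, each decomposition is encoded by the 01-vector that marks the edges of $G'$ whose nodes it separates. The convex hull of these vectors is the lifted multicut polytope.

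The central polyhedral result of Horňáková et al. (2017, Theorem 10) says which cycle and path inequalities define facets of this polytope. It rests on their dimension theorem (Theorem 7) and motivates their separation procedure. We prove both theorems in full generality, from the definitions. Their results on box and cut inequalities, complexity and metrics are neither used nor revisited.

We proceed in two steps.

Firstly, we associate with any spanning tree of $G$ a basis of $\mathbb R^{E'}$ that consists of lifted multicuts, one for each edge of $G'$ (Section 3.1). This gives the dimension of the polytope.

Secondly, given an inequality $x_f\le\sum_{e\in P}x_e$, we choose the tree to contain the path $P$ (Section 3.2). The inequality is then tight at every basis vector except those of $f$ and of the chords. This gives the facets, with no further construction.

### 1.1 Related Work

For $E'=E$, the dimension and the cycle facets are due to Chopra and Rao (1993).

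For general $E'$, Horňáková et al. (2017) obtain the dimension by induction over a hierarchy of the edges in $E'\setminus E$. For the facets, they determine the coefficients of an unknown facet-defining inequality. They split the edges outside the cycle into five cases, three of which involve an induction.

The closest earlier work is by Andres et al. (2023), who correct and simplify both proofs, building on Lange (2020). They also observe that a valid inequality defines a facet if it does so for a connected spanning subgraph of $G$. Our use of a spanning tree is an instance of that idea. Lifting from trees, including formula (4) below, is studied by Lange and Andres (2017).

The established technique isolates one coordinate at a time. It takes an alternating sum of four lifted multicuts, obtained by detaching neither, one or both end nodes of a path from its component. See, e.g., the proof of Naumann et al. (2024) for lower box facets. For a cycle or path inequality, this technique needs case distinctions. Detaching an inner node of $P$ leaves the face, so edges that touch $P$ require their own argument. For the other edges, the construction depends on whether the connecting path meets $P$. As we recall it, the proof of Andres et al. (2023) follows this scheme. We could not consult their appendix, so our comparison with it is one of method, not line by line.

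Our identity (6) is a variant of this alternating sum. What we add is to cut the end *edges* of paths in one fixed tree, and to settle for a triangular matrix instead of unit vectors. One rule then serves all edges and both theorems.

## 2 Lifted Multicuts

Throughout, $G=(V,E)$ is a finite, simple, connected graph, and $G'=(V,E')$ is a simple graph with $E\subseteq E'$. We identify paths, cycles and trees with their edge sets. A *chord* of a cycle is an edge of $G'$ that joins two nodes of the cycle and does not belong to it. A *$vw$-cut* is a minimal subset of $E$ whose removal from $G$ separates $v$ from $w$.

**Definition 1.** A *decomposition* of $G$ is a partition of $V$ into sets, called *components*, that induce connected subgraphs of $G$. Its *lifted multicut* is the vector $x\in\{0,1\}^{E'}$ with $x_{vw}=1$ iff $v$ and $w$ lie in distinct components. We write $X_{GG'}$ for the set of these vectors. The *lifted multicut polytope* is $\Xi_{GG'}:=\operatorname{conv}X_{GG'}$.

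Horňáková et al. (2017) introduce $X_{GG'}$ by inequalities. The following lemma of theirs, reproved in the appendix, shows that the two definitions agree.

**Lemma 1.** A vector $x\in\{0,1\}^{E'}$ belongs to $X_{GG'}$ iff it satisfies the following *cycle*, *path* and *cut inequalities*:

$$x_f\le\sum_{e\in C\setminus\{f\}}x_e\qquad\text{for all cycles $C$ of $G$ and all } f\in C,\tag{1}$$

$$x_{vw}\le\sum_{e\in P}x_e\qquad\text{for all $vw\in E'\setminus E$ and all $vw$-paths $P$ of $G$},\tag{2}$$

$$1-x_{vw}\le\sum_{e\in D}(1-x_e)\qquad\text{for all $vw\in E'\setminus E$ and all $vw$-cuts $D$}.\tag{3}$$

## 3 Polyhedral Geometry

### 3.1 Dimension

**Theorem 1** (Horňáková et al., 2017). $\dim\Xi_{GG'}=|E'|$.

Since $0\in X_{GG'}$, it suffices to find a basis of $\mathbb R^{E'}$ inside $X_{GG'}$. We obtain each basis vector by removing at most two edges from a spanning tree.

**Definition 2.** Let $T\subseteq E$ be a spanning tree of $G$. For any $g\in E'$, let $T_g$ be the path in $T$ between the nodes of $g$. Let $A_g$ be the set consisting of the first and the last edge of $T_g$. In particular, $A_g=\{g\}$ for $g\in T$.

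For any $A\subseteq T$, the trees of the forest $(V,T\setminus A)$ form a decomposition of $G$. We denote its lifted multicut by $x^A$. Thus, for all $h\in E'$,

$$x^A_h=1\iff T_h\cap A\neq\emptyset .\tag{4}$$

**Lemma 2.** For any spanning tree $T$ of $G$, the vectors $x^{A_g}$ with $g\in E'$ form a basis of $\mathbb R^{E'}$.

An example is shown in Table 1.

| $g$ | $A_g$ | $x^{A_g}$ | $z^g$ |
|---|---|---|---|
| 12 | {12} | 1 0 0 1 0 1 | 1 0 0 1 0 1 |
| 23 | {23} | 0 1 0 1 1 1 | 0 1 0 1 1 1 |
| 34 | {34} | 0 0 1 0 1 1 | 0 0 1 0 1 1 |
| 13 | {12, 23} | 1 1 0 1 1 1 | 0 0 0 1 0 1 |
| 24 | {23, 34} | 0 1 1 1 1 1 | 0 0 0 0 1 1 |
| 14 | {12, 34} | 1 0 1 1 1 1 | 0 0 0 0 0 1 |

**Table 1.** The basis for the path with nodes $1,2,3,4$, lifted to the complete graph. Coordinates are ordered like the rows. The last column is the triangular matrix from the proof of Lemma 2. The inequality $x_{13}\le x_{12}+x_{23}$ is tight at every basis vector except that of $g=13$.

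### 3.2 Facets

We now state the main theorem.

**Theorem 2** (Horňáková et al., 2017).

(a) For any cycle $C$ of $G$ and any $f\in C$, inequality (1) defines a facet of $\Xi_{GG'}$ iff $C$ has no chord in $G'$.

(b) For any $f=vw\in E'\setminus E$ and any $vw$-path $P$ of $G$, inequality (2) defines a facet of $\Xi_{GG'}$ iff $P\cup\{f\}$ has no chord in $G'$.

Put $P:=C\setminus\{f\}$ in (a). Then both assertions concern an edge $f=vw\in E'$, a $vw$-path $P$ of $G$ with $f\notin P$, and the face

$$\Sigma(f,P):=\operatorname{conv}\Big\{x\in X_{GG'}\ \Big|\ x_f=\sum_{e\in P}x_e\Big\}.\tag{5}$$

The basis of Lemma 2 determines the dimension of this face, whether or not there are chords.

**Theorem 3.** Let $f=vw\in E'$, and let $P$ be a $vw$-path of $G$ with $f\notin P$. If the cycle $P\cup\{f\}$ has exactly $k$ chords in $G'$, then

$$\dim\Sigma(f,P)=|E'|-1-k .$$

Only decompositions with at most three components occur in the construction. Hence, the results survive a bound on the number of components.

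**Corollary 1.** For any $m\ge3$, Theorems 1–3 remain true if $X_{GG'}$ is restricted to the lifted multicuts of decompositions with at most $m$ components.

## 4 Conclusion

Cutting the end edges of the paths in one spanning tree yields a basis of lifted multicuts. From this basis, we have read off the dimension of the lifted multicut polytope and the characterization of its cycle and path facets. The same argument gives the dimension of every face defined by a cycle or path inequality.

## References

B. Andres, S. Di Gregorio, J. Irmai and J.-H. Lange. A polyhedral study of lifted multicuts. *Discrete Optimization*, 47:100757, 2023. arXiv:2202.08068.

S. Chopra and M. R. Rao. The partition problem. *Mathematical Programming*, 59:87–115, 1993.

A. Horňáková, J.-H. Lange and B. Andres. Analysis and optimization of graph decompositions by lifted multicuts. In *ICML*, 2017. arXiv:1503.03791.

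J.-H. Lange. *Multicut Optimization Guarantees & Geometry of Lifted Multicuts*. Dissertation, Saarland University, 2020.

J.-H. Lange and B. Andres. Decomposition of trees and paths via correlation. arXiv:1706.06822, 2017.

L. F. Naumann, J. Irmai, S. Zhao and B. Andres. Box facets and cut facets of lifted multicut polytopes. In *ICML*, 2024. arXiv:2402.16814.

## Appendix

### A Lifted Multicuts

**Proof of Lemma 1.** Let $x\in X_{GG'}$. If $x$ vanishes on a path, the end nodes of that path share a component. This gives (1) and (2). If $x_{vw}=0$, the component of $v$ and $w$ contains a $vw$-path of $G$. This path meets every $vw$-cut, and $x$ vanishes on it. This gives (3).

Conversely, let $x\in\{0,1\}^{E'}$ satisfy (1)–(3), and put $E_0:=\{e\in E\mid x_e=0\}$. The connected components of $(V,E_0)$ form a decomposition of $G$. We check that $x$ is its lifted multicut. Let $vw\in E'$.

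If $v$ and $w$ are joined by a path $P\subseteq E_0$, then $x_{vw}=0$, either because $P=\{vw\}$ or by (1) or (2). Otherwise, $E\setminus E_0$ contains a $vw$-cut. Then $x_{vw}=1$, by the definition of $E_0$ if $vw\in E$, and by (3) if $vw\notin E$. ∎

### B Polyhedral Geometry

**Proof of Theorem 1.** As $G$ is connected, it has a spanning tree. Thus, $X_{GG'}$ contains $x^\emptyset=0$ and, by Lemma 2, a basis of $\mathbb R^{E'}$. ∎

**Proof of Lemma 2.** We show that the span $L$ of these $|E'|$ vectors is $\mathbb R^{E'}$. Let $g\in E'$ and write $A_g=\{a,b\}$, where $a=b$ is allowed. Since $a,b\in T\subseteq E'$, with $A_a=\{a\}$ and $A_b=\{b\}$, we have

$$z^g:=x^{\{a\}}+x^{\{b\}}-x^{\{a,b\}}\in L.\tag{6}$$

By (4), $z^g_h=1$ if $T_h$ contains both $a$ and $b$, and $z^g_h=0$ otherwise. A path in the tree $T$ contains both $a$ and $b$ iff it contains all of $T_g$. Hence $z^g_g=1$, and any $h\ne g$ with $z^g_h\neq0$ satisfies $|T_h|>|T_g|$.

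Order $E'$ by non-decreasing $|T_g|$. Then the matrix $(z^g_h)_{g,h\in E'}$ is triangular with ones on the diagonal. Its rows lie in $L$, so $L=\mathbb R^{E'}$. ∎

**Proof of Theorem 2.** By Theorem 1, the face $\Sigma(f,P)$ is a facet iff its dimension is $|E'|-1$. By Theorem 3, this holds iff $k=0$. ∎

**Proof of Theorem 3.** Extend $P$ to a spanning tree $T$ of $G$, so that $T_f=P$. Let $K$ be the set of edges in $E'\setminus P$ with both nodes on $P$. It consists of $f$ and the $k$ chords. We show that $\dim\Sigma(f,P)=|E'|-|K|$.

*Lower bound.* Let $g\in E'\setminus K$. Then $|A_g\cap P|\le1$: otherwise, $T_g$ would begin and end with distinct edges of $P$, which implies $g\in K$. By (4), both sides of the equation in (5) therefore equal $|A_g\cap P|$ at $x^{A_g}$. Thus, the face contains $0$ and $|E'|-|K|$ vectors of the basis of Lemma 2.

*Upper bound.* Let $x\in X_{GG'}$ lie in the face. Then $\sum_{e\in P}x_e=x_f\le1$. For any $g\in K$, we have $T_g\subseteq P$, so at most one edge of $T_g$ is cut. If none is cut, the nodes of $g$ share a component. If one is cut, they lie in the two distinct components that this edge joins. Hence,

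$$x_g=\sum_{e\in T_g}x_e\qquad\text{for all } g\in K .$$

These $|K|$ equations are linearly independent, since each $x_g$ with $g\in K$ occurs in exactly one of them. ∎

**Proof of Corollary 1.** The lower bounds on the dimensions use only vectors $x^A$ with $|A|\le2$, and the forest $(V,T\setminus A)$ has $|A|+1\le3$ trees. The upper bounds and the validity of (1) and (2) carry over to any subset of $X_{GG'}$. ∎
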